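\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\GX{{\mathcal X}}
\newcommand\re{\mathop{\rm Re}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A short proof of the lower estimate near the origin for quasinilpotent analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Chalendar, Esterle and Partington. Let $A$ generate a nontrivial bounded quasinilpotent analytic semigroup, and let $F\not\equiv 0$ be the Fourier--Borel transform of a symmetric measure of total mass zero; then $\|F(-uA)\|>\sup_{x>0}|F(x)|$ for all small $u$ in a sector. The proof applies the maximum principle once, on a component of a sublevel set of $\re F$. It also gives an explicit range of $u$, proportional to $\|A^{-1}\|$.
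\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the main theorem of Chalendar, Esterle and Partington in \cite{CEP18}, which bounds from below the norms of functions of the generator of a quasinilpotent analytic semigroup. Background on semigroups may be found in \cite{EN}, but elementary complex analysis is all that we shall need.

For angles $0<\beta<\alpha<\pi/2$ put
\[
S_\alpha=\{z\ne 0:|\arg z|<\alpha\},\qquad V_\beta=\{z\neq 0:|\arg z|\le\beta\}.
\]
The theorem in question is \cite[Thm.~4.5]{CEP18}; its terms are recalled in Section~\ref{sec:2}.

\begin{thm}\label{thm:CEP}
Let $(T(t))_{t\in S_\alpha}$ be a nontrivial bounded quasinilpotent analytic semigroup with generator $A$. Suppose that $\mu$ is a symmetric measure carried by a compact set $K\subset V_\beta$, that $\mu(K)=0$, and that the Fourier--Borel transform $F$ of $\mu$ is not identically zero. Then, for some $\eta>0$,
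\[
\|F(-uA)\|>m:=\sup_{x>0}|F(x)|\qquad (u\in S_{\alpha-\beta},\ |u|\le\eta).
\]
\end{thm}

The condition $F\not\equiv0$ is tacit in \cite{CEP18}; without it both sides vanish. That paper also contains spectral radius estimates for non-quasinilpotent semigroups. These are independent of Theorem~\ref{thm:CEP}, and we do not revisit them.

The model case is Mokhtari's inequality $\|T(t)-T(2t)\|>1/4$ for small $t>0$ \cite{Mok}. It was extended to other differences in \cite{EM,Est05}, and to Laplace transforms of real measures on $(0,\infty)$ in \cite{CEP15}. The history is told in \cite{survey} and in the introduction of \cite{Est19}.

The only earlier proof of Theorem~\ref{thm:CEP} that we know is the original one, which adapts \cite{CEP15}. It starts from a point $b>0$ with $|F(b)|=m$. A Taylor expansion at $b$ and a maximum principle for unbounded domains are used to construct a polygonal Jordan curve through $b$ \cite[Thm.~2.2]{CEP15}. The resolvent $(uA+\lambda I)^{-1}$, multiplied by a power of $\lambda-b$, is estimated on three parts of this curve and hence inside it, and Liouville's theorem leads to a contradiction.

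From that proof we keep the resolvent inequality \eqref{eq:basic} below, and the idea of applying the maximum principle to the resolvent times a factor vanishing at $b$. We make two changes. First, we use the factor $(F-m)^2$ and the level set $\re F=m$. Because
\begin{equation}\label{eq:pyth}
|w-m|^2=|w|^2-m^2\qquad\hbox{when}\quad \re w=m,
\end{equation}
a single line then bounds the product on the whole level set, including $b$. Thus no Jordan curve has to be constructed, and the local behaviour of $F$ at $b$ plays no part. Second, we work in a sector with vertex $-1$, so that the origin is an interior point. Evaluation at the origin then replaces the Liouville argument and gives a formula for $\eta$.

Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} contains the proof, followed by an example and some consequences.

\section{Semigroups on a sector and their functional calculus}\label{sec:2}

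An {\em analytic semigroup\/} on a complex Banach space $\GX$ is a norm-analytic map $T$ from $S_\alpha$ to the bounded operators on $\GX$ such that $T(s+t)=T(s)T(t)$. It is {\em nontrivial\/} if it is not identically zero, {\em quasinilpotent\/} if each $T(t)$ has spectral radius zero, and {\em bounded\/} if
\[
M:=\sup_{t\in S_\alpha}\|T(t)\|<\infty .
\]
No continuity at the origin is assumed.

Let $\mu$ be a complex Borel measure carried by a compact set $K\subset V_\beta$. Its {\em Fourier--Borel transform\/} $F$, an entire function, and the associated operators are given by
\[
F(\lambda)=\int_K e^{-\zeta\lambda}\,d\mu(\zeta),\qquad
F(-uA)=\int_K T(\zeta u)\,d\mu(\zeta)\quad(u\in S_{\alpha-\beta}).
\]
The measure $\widetilde\mu(E)=\overline{\mu(\{\overline\zeta:\zeta\in E\})}$ has transform $\widetilde F(\lambda)=\overline{F(\overline\lambda)}$. We call $\mu$ {\em symmetric\/} if $\widetilde\mu=\mu$; in that case $F$ is real on $\RR$.

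\section{The quasinilpotent case}\label{sec:3}

From now on $T$ is a nontrivial bounded quasinilpotent analytic semigroup on $S_\alpha$.

\subsection{Preliminary results}

The first lemma expresses a familiar consequence of the maximum principle. A path from $0$ to a real point beyond $b$ surrounds $b$ when joined to its mirror image, and so it cannot stay in the set $\re f<f(b)$. The proof below needs no plane topology.

\begin{lem}\label{lem:bounded}
Let $W=-1+S_\theta$, where $0<\theta<\pi/2$. Let $f$ be an entire function, real on $\RR$, which tends to $0$ at infinity in $W$, and suppose that $f(0)=0<f(b)$ for some $b>0$. Then the component $\Omega$ of the open set $\{\lambda\in W:\re f(\lambda)<f(b)\}$ that contains $0$ is bounded.
\end{lem}

\begin{proof}
Choose $r>b$ such that $\re f<f(b)$ on the convex set $E=\{\lambda\in W:\re\lambda>r\}$. As $W\setminus E$ is bounded, it is enough to show that $\Omega$ does not meet $E$. If it does, then $E\subset\Omega$, so there is a polygonal path $\Gamma$ in $\Omega$ from $0$ to a real point $x>b$. Note that $b\notin\Gamma$. For every $n\ge1$ the integral
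\[
\int_\Gamma\frac{1-e^{n(f(\lambda)-f(b))}}{\lambda-b}\,d\lambda
\]
is real: the integrand is entire, so $\Gamma$ may be replaced by $[0,x]$, where the integrand is real. As $n\to\infty$ the exponential term tends to $0$ uniformly on $\Gamma$. Hence $\int_\Gamma d\lambda/(\lambda-b)$ is real. This is impossible, since it is a logarithm of the negative number $(x-b)/(0-b)$.
\end{proof}

For $u\in S_\alpha$ and $\lambda\in\CC$ we set
\[
R_u(\lambda)=-\int_0^\infty e^{s\lambda}T(su)\,ds,\qquad A^{-1}=R_1(0).
\]
For a $C_0$-semigroup $R_u(\lambda)$ is the resolvent $(uA+\lambda I)^{-1}$, which explains the notation, but only the integral will be used. The next lemma collects standard facts; formula \eqref{eq:diff} is the one behind \cite[Lem.~2.4]{CEP15} and \cite[Lem.~4.2]{CEP18}.

\begin{lem}\label{lem:res}
The function $R_u$ is entire, and whenever $\zeta u\in S_\alpha$ we have
\begin{align}
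R_u(\lambda)&=-\zeta\int_0^\infty e^{s\zeta\lambda}\,T(s\zeta u)\,ds,\label{eq:ray}\\
\bigl(T(\zeta u)-e^{-\zeta\lambda}I\bigr)R_u(\lambda)&=\zeta\int_0^1e^{(s-1)\zeta\lambda}\,T(s\zeta u)\,ds.\label{eq:diff}
\end{align}
Moreover $R_u(0)=A^{-1}/u\ne0$.
\end{lem}

\begin{proof}
Given a compact set $L\subset S_\alpha$, choose $\varepsilon>0$ with $L-\varepsilon\subset S_\alpha$. For $v\in L$ we have $\|T(sv)\|\le M\|T(s\varepsilon)\|$, and by quasinilpotence this decays faster than any exponential as $s\to\infty$. So the right-hand side of \eqref{eq:ray} is analytic in $\lambda\in\CC$ and in $\zeta\in u^{-1}S_\alpha$. It equals $R_u(\lambda)$ for $\zeta>0$, by a change of variable, and therefore for all $\zeta \in u^{-1}S_\alpha$.

Multiplying \eqref{eq:ray} by $T(\zeta u)$ gives $-\zeta\int_1^\infty e^{(s-1)\zeta\lambda}T(s\zeta u)\,ds$, while multiplying it by $e^{-\zeta\lambda}$ gives the same expression with lower limit $0$. Subtraction yields \eqref{eq:diff}.

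The choice $\zeta=1/u$ in \eqref{eq:ray} shows that $R_u(0)=A^{-1}/u$. Finally, for $t>0$ the function $T(t)A^{-1}=-\int_t^\infty T(s)\,ds$ has derivative $T(t)$. By the identity theorem $T$ does not vanish identically on $(0,\infty)$, so $A^{-1}\ne0$.
\end{proof}

\subsection{The lower estimate}

We now prove Theorem~\ref{thm:CEP}, with an explicit constant.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:CEP}, let
\[
N=\int_Ke^{|\zeta|}\,d|\mu|(\zeta),\qquad \eta=\frac{m^2\cos\alpha}{4MN^2}\,\|A^{-1}\| .
\]
Then $\eta>0$, and $\|F(-uA)\|>m$ for every $u\in S_{\alpha-\beta}$ with $|u|\le\eta$.
\end{thm}

\begin{proof}
We have $m>0$ because $F$ is entire and not identically zero, so $\eta>0$ by Lemma~\ref{lem:res}. Suppose that $u\in S_{\alpha-\beta}$ and $\|F(-uA)\|\le m$. We must show that $|u|>\eta$.

Choose $\gamma$ with $\beta<\gamma<\alpha-|\arg u|$, and let $W=-1+S_{\pi/2-\gamma}$. For $\zeta\in K$ and $\lambda$ in the closure $\overline W$ we have
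\[
\re\bigl(\zeta(\lambda+1)\bigr)\ge|\zeta|\,|\lambda+1|\sin(\gamma-\beta)\ge 0 .
\]
Hence $|e^{-\zeta\lambda}|\le e^{|\zeta|}$ and $|F|\le N$ on $\overline W$, and $F$ tends to $0$ at infinity in $W$. Since $F$ is real on $\RR$ and $F(0)=0$, we may assume, after changing the sign of $\mu$ if need be, that $F(b)=m$ for some $b>0$. In particular $m\le N$.

For $\zeta\in K$ and $\lambda\in\overline W$, the right-hand side of \eqref{eq:diff} has norm at most $M|\zeta|\int_0^1e^{(1-s)|\zeta|}\,ds\le Me^{|\zeta|}$. Integration against $\mu$ gives
$\|(F(-uA)-F(\lambda)I)R_u(\lambda)\|\le MN$. As $\|F(-uA)\|\le m$, it follows that
\begin{equation}\label{eq:basic}
\bigl(|F(\lambda)|-m\bigr)\,\|R_u(\lambda)\|\le MN\qquad(\lambda\in\overline W).
\end{equation}

Let $\Omega$ be the component of $\{\lambda\in W:\re F(\lambda)<m\}$ containing $0$. It is bounded, by Lemma~\ref{lem:bounded}. We estimate the entire function
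\[
G(\lambda)=(F(\lambda)-m)^2R_u(\lambda)
\]
at a point $\lambda\in\partial\Omega$. Either $\re F(\lambda)=m$ or $\lambda\in\partial W$.

\medskip
1) If $\re F(\lambda)=m$, then \eqref{eq:pyth} and \eqref{eq:basic} give
\[
\|G(\lambda)\|=\bigl(|F(\lambda)|+m\bigr)\bigl(|F(\lambda)|-m\bigr)\|R_u(\lambda)\|\le2MN^2 .
\]

2) If $\lambda\in\partial W$, write $\lambda=-1+\rho e^{\pm i(\pi/2-\gamma)}$ with $\rho\ge0$, and take $\zeta=e^{\pm i\gamma}$, with the same sign, in \eqref{eq:ray}. Then $\zeta u\in S_\alpha$ and $\re(\zeta\lambda)=-\cos\gamma$, so that
\[
\|G(\lambda)\|\le(2N)^2\int_0^\infty Me^{-s\cos\gamma}\,ds=\frac{4MN^2}{\cos\gamma}.
\]

The maximum principle on $\Omega$ now gives
\[
\frac{m^2\|A^{-1}\|}{|u|}=\|G(0)\|\le\frac{4MN^2}{\cos\gamma}<\frac{4MN^2}{\cos\alpha},
\]
that is, $|u|>\eta$.
\end{proof}

\begin{ex}
For $\mu=\delta_1-\delta_2$ we have $m=1/4$ and $N=e+e^2$, so $4N^2/m^2<6600$. Here $\beta$ can be as small as we please, and $\eta$ does not depend on it. Thus
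\[
\|T(u)-T(2u)\|>\frac14\qquad\hbox{for all } u\in S_\alpha \hbox{ with } |u|\le\frac{\|A^{-1}\|\cos\alpha}{6600\,M}.
\]
\end{ex}

\begin{rem}
The dependence of $\eta$ on $\|A^{-1}\|$ is of the right order. The proof of Lemma~\ref{lem:res} shows that $T(t)=T'(t)A^{-1}$ for $t>0$, and hence on $S_\alpha$. Cauchy's estimate for $T'$ then gives
\[
\|F(-uA)\|\le\frac{M\|A^{-1}\|}{u\sin(\alpha-\beta)}\int_K\frac{d|\mu|(\zeta)}{|\zeta|}\qquad(u>0).
\]
So the inequality $\|F(-uA)\|>m$ fails for $u\ge C\|A^{-1}\|$, where $C$ depends only on $M$, $\alpha$, $\beta$ and $\mu$.
\end{rem}

Measures without symmetry are handled by the convolution device of \cite[Cor.~4.7]{CEP18}.

\begin{cor}
Assume the hypotheses of Theorem~\ref{thm:CEP}, except for the symmetry of $\mu$. Then, for some $\eta>0$,
\[
\|F(-uA)\widetilde F(-uA)\|>\sup_{x>0}|F(x)|^2\qquad(u\in S_{\alpha-\beta},\ |u|\le\eta).
\]
\end{cor}

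\begin{proof}
The measure $\mu*\widetilde\mu$ is symmetric, has total mass zero, and has compact support in the convex cone $V_\beta$. Its transform is $F\widetilde F$, which equals $|F|^2$ on $\RR$, and the semigroup law gives $(F\widetilde F)(-uA)=F(-uA)\widetilde F(-uA)$. Theorem~\ref{thm:main} therefore applies.
\end{proof}

\end{document}
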